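# The Complexity of Long Simplex Paths: Height and Monotone Reachability in Linear Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The height of a linear program is the length of its longest monotone edge path. For a nondegenerate program, it is the worst-case number of simplex pivots over all pivot rules and starting vertices. We prove that computing the height is PSPACE-complete. Indeed, for every fixed $\varepsilon>0$, it is PSPACE-hard to distinguish height at most $2^{d^\varepsilon}$ from height at least $2^{(1-\varepsilon)d}$, even on simple $d$-polytopes with at most $(2+\varepsilon)d$ facets. The same techniques show that it is PSPACE-complete to decide whether any sequence of improving pivots leads from one given vertex to another, and that the shortest such sequence can have length $2^{\Omega(d)}$.

## 1 Introduction

In 1965 Klee [13] asked how long an edge path on a polytope can be if a linear function must increase along it. The length of the longest such path, which we call the *height* of the linear program, bounds the number of pivots of every version of the primal simplex method on a nondegenerate instance. Klee and Minty [14] showed that a deformed $d$-cube can have height $2^d-1$. Exponential height has since been found in many other constructions [2], and on the Birkhoff, matching and traveling salesman polytopes [4, 16].

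These examples raise a recognition problem: given a linear program, how large is its height? The corresponding question about the *best* sequence of pivots has received much attention. Finding a shortest monotone path to the optimum is NP-hard by work of De Loera, Kafer and Sanità [6], and Black and Steiner [3] recently extended this to simple polytopes. For the *worst* sequence we know of no earlier hardness result. The nearest results concern other quantities. It is NP-hard to count the iterations of Dantzig's rule [7], and to compute a parameter in the Kitahara–Mizuno bound on that count [15].

A second question is where the simplex method can go. Adler, Papadimitriou and Rubinstein [1] designed a pivot rule whose path is PSPACE-complete to predict, and Fearnley and Savani [8] proved PSPACE-completeness for Dantzig's rule. In both reductions the rule keeps the computation on track. Neither addresses the directed graph of the linear program itself, in which every improving edge may be taken.

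**Our results.** *We determine the complexity of both questions.* Computing the height is PSPACE-complete, and it is PSPACE-hard even to distinguish height at most $2^{d^\varepsilon}$ from height at least $2^{(1-\varepsilon)d}$ in dimension $d$ (Theorem 3). For the wider gap between $d+d^\varepsilon$ and $2^{d-d^\varepsilon}$ the problem lies in NP, and we show that it is NP-hard (Theorem 4).

Deciding whether a monotone path leads from one given vertex to another is also PSPACE-complete (Theorem 2). Moreover, two vertices may be joined by monotone paths, but only by exponentially long ones (Theorem 5). By contrast, the optimum can always be reached by a monotone path of quasi-polynomial length; see [11] and [17, Section 3.3]. All of our programs are nondegenerate, so their monotone paths are exactly the possible sequences of simplex pivots.

**Outline of the paper.** Section 2 defines the problems and recalls the PSPACE-complete problem that we reduce from. Section 3 shows how to connect small linear programs in a chain. Section 4 treats reachability, and Section 5 treats height. Section 6 proves the NP-hardness result. The exponential lower bound is in the Appendix.

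## 2 Preliminaries

### 2.1 Monotone paths

All data are rational and written in binary. A system $Ax\le b$ in $d$ variables is *simple* if its solution set is nonempty and bounded, and exactly $d$ inequalities are tight at each vertex. Two vertices are then adjacent exactly when they share $d-1$ tight inequalities. The linear program $\max\{c\cdot x: Ax\le b\}$ is *nondegenerate* if its system is simple and the objective is constant on no edge.

An edge path is *monotone* if the objective strictly increases at each step. The *height* is the largest number of edges in a monotone path. (It is called the $c$-height in [4].) We study two problems on bounded linear programs.

- HEIGHT: given a linear program and an integer $k$, is the height at least $k$?
- MONOTONE REACHABILITY: given a linear program and two vertices, is there a monotone path from the first to the second?

Both are in PSPACE. Vertices have polynomial encoding length and adjacency can be tested in polynomial time. So we may guess a path one vertex at a time, keep a binary counter, and apply Savitch's theorem.

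### 2.2 Bit Flipping

A *network* is a graph without loops or parallel edges, whose vertices and edges we call *nodes* and *links*. Each node $i$ has a table $S_i$, whose *rows* are distinct assignments of bits to the links at $i$. A *solution* assigns a bit to every link so that each node sees a row of its table. A *flip* passes from one solution to another by changing one bit.

An instance of BIT FLIPPING is a network of maximum degree three, a solution $s^0$, and a link $e^*$ whose bit in $s^0$ is $0$. The question is whether some sequence of flips from $s^0$ gives $e^*$ the bit $1$.

**Theorem 1** (Hearn and Demaine [10]). BIT FLIPPING *is PSPACE-complete.*

In [10] this is the configuration-to-edge problem for AND/OR constraint graphs, which are also reduced there to graphs without loops or parallel edges. A bit records the direction of a link, and a table lists the directions that satisfy the in-flow constraint at a node.

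### 2.3 Our Approach

A linear program has no local optima other than global ones, so we cannot trap the simplex method inside a simulation. Instead we make departure irreversible. The solutions of a network become vertices in a narrow band of objective values, and any path between two of them must stay in the band. Confining every admissible path to a neighborhood of a succinctly described graph is the technique used by Goldberg, Papadimitriou and Savani [9] for homotopy paths. We carry it out on a knapsack polytope. Knapsack polytopes and vertex truncation are also used in [3], and arithmetic encodings of reconfiguration problems appear in [5].

Flips can be undone, whereas improving pivots cannot. We therefore let the objective alternate between two vectors, driven by a Klee–Minty cube. This use of the cube as a clock appears in [1]. We connect the pieces by the deformed products of Amenta and Ziegler [2].

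Height presents a further difficulty. A longest path may start anywhere, so it is useless to attach a large Klee–Minty cube at an accepting vertex. We use many small cubes, each of which multiplies the number of sign changes of a signal. Between them we place *filters*. On a yes-instance a filter transmits enough sign changes for their number to keep growing. On a no-instance it transmits at most two, wherever it starts.

## 3 Chains of Linear Programs

### 3.1 Definitions and notation

**Definition 1.** A *module* consists of a family of polytopes $P(\tau)=\{x:Ax\le b+\tau r\}$, where $Ax\le b$ is simple, together with vectors $c,g$ and a number $\theta$. Its vertices and edges are those of $P(0)$.

The *velocity* of a vertex $v$ with tight rows $B$ is $\dot v=A_B^{-1}r_B$. On *input* $\sigma\in\mathbb R$, the *output* at $v$ is
$$\mathrm{out}(v,\sigma)=(c+\sigma g)\cdot\dot v+\theta .$$
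A move along an edge from $v$ to $w$ is *allowed* on input $\sigma$ if $(c+\sigma g)\cdot(w-v)>0$.

Given modules $1,\dots,L$ and a vertex $v_k$ of each, define the *signals*
$$\sigma_1=1,\qquad \sigma_{k+1}=\mathrm{out}_k(v_k,\sigma_k).$$

### 3.2 Implementing a chain as a linear program

The following lemma is the form of the deformed product construction that we need.

**Lemma 1.** *From modules $1,\dots,L$ we can compute in polynomial time a linear program, their* chain, *with the following properties.*

1. *Its system is simple, and its numbers of variables and inequalities are the sums of those of the modules.*
2. *Its vertices correspond to the tuples $(v_1,\dots,v_L)$. An edge replaces one $v_k$ by a neighbor $w_k$.*
3. *Along that edge the objective changes by a positive multiple of $(c_k+\sigma_kg_k)\cdot(w_k-v_k)$.*

**Proof.** Consider one module, and a set $B$ of rows for which $A_B$ is invertible. The slacks of the other rows at $A_B^{-1}(b_B+\tau r_B)$ are affine functions of $\tau$, with coefficients of polynomial encoding length. At $\tau=0$, simplicity implies that either all of them are positive or one is negative.

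Cramer's rule therefore gives a computable $\bar\tau>0$ of polynomial encoding length such that, for $|\tau|\le\bar\tau$, every $P_k(\tau)$ is simple with vertices $v+\tau\dot v$. It also bounds these vertices. So we can compute $\eta>0$ with $|\eta\, g_k\cdot x|\le\bar\tau$ for all $k$, all $|\tau|\le\bar\tau$ and all $x\in P_k(\tau)$.

Write $\tau_k=\eta\,g_{k+1}\cdot x_{k+1}$ for $k<L$, and $\tau_L=0$. The chain is
$$\text{maximize}\quad g_1\cdot x_1+\sum_{k=1}^L\eta^{k-1}(c_k\cdot x_k+\theta_k\tau_k)\qquad\text{subject to}\quad x_k\in P_k(\tau_k)\ \text{ for all }k.$$

By downward induction on $k$, every feasible point has $|\tau_k|\le\bar\tau$. Hence the feasible region is bounded. If module $k$ has dimension $d_k$, at most $d_k$ of its inequalities are tight, with equality exactly when $x_k=v_k+\tau_k\dot v_k$ for some vertex $v_k$. A vertex of the chain must attain equality for every $k$. Conversely, each tuple determines a unique such point, by solving for $x_L,\dots,x_1$ in turn. This proves 1 and 2.

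We claim that on the face where $v_1,\dots,v_{k-1}$ are fixed, the objective is a constant plus
$$\eta^{k-1}\sigma_k\,g_k\cdot x_k+\sum_{j\ge k}\eta^{j-1}(c_j\cdot x_j+\theta_j\tau_j).$$
This holds for $k=1$. Substituting $x_k=v_k+\tau_k\dot v_k$ turns the terms of index $k$ into a constant plus $\eta^{k-1}\sigma_{k+1}\tau_k=\eta^k\sigma_{k+1}\,g_{k+1}\cdot x_{k+1}$, which is the induction step.

Along the edge from $v_k$ to $w_k$, the vectors $x_{k+1},\dots,x_L$ and the numbers $\tau_k,\dots,\tau_L$ stay fixed. The vector $x_k$ traverses an edge of $P_k(\tau_k)$. That edge keeps the same rows tight, and releases the same row, as the corresponding edge of $P_k(0)$. So the displacement is a positive multiple of $w_k-v_k$, which proves 3. ∎

**Observation 1.** A monotone path of a chain is a sequence of allowed moves. The input of module $k$ depends only on earlier modules. So we may insert allowed moves of module $k$ anywhere in a monotone path of the first $k-1$ modules, and obtain a monotone path of the first $k$.

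### 3.3 Doubling a signal

The *phases* of a nonvanishing signal along a path are the maximal runs of consecutive vertices on which its sign is constant. If some signal has $\phi$ phases, the path has at least $\phi-1$ edges.

The *doubler* is the module $-1-\tau\le x\le1+\tau$ with $c=0$, $g=1$ and $\theta=0$. Its vertices are $v=\pm1$, and its output is $\sigma v$. On input $\sigma\ne0$ its only allowed move is to $\operatorname{sgn}\sigma$. A chain of doublers is a Klee–Minty cube.

**Lemma 2.** *If the input of a doubler has $\phi$ phases, the doubler makes at most $\phi$ moves and its output has at most $2\phi$ phases. Starting from $-\operatorname{sgn}\sigma$, we can insert its moves so that the output has exactly $2\phi$ phases.*

**Proof.** The doubler moves at most once in each input phase, which gives both upper bounds. If it starts at $-\operatorname{sgn}\sigma$ and moves once in every phase, then within each phase its output is first negative and then positive. ∎

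## 4 Monotone Reachability

**Theorem 2.** MONOTONE REACHABILITY *is PSPACE-complete, even for nondegenerate linear programs.*

For a polytope $R$ with vectors $c,g$, let $G(R)$ be the directed graph on its vertices with an arc $v\to w$ whenever $vw$ is an edge and at least one of $c+g$ and $c-g$ increases from $v$ to $w$. Most of this section is devoted to the following proposition, which we also use for height.

**Proposition 1.** *From an instance of* BIT FLIPPING *we can compute in polynomial time a polytope $R$ in a unit cube, given by a simple system, together with vectors $c,g$, a number $\omega\in(0,1]$ and an edge $pq$, such that:*

1. *$|(c\pm g)\cdot(v-w)|\ge\omega$ for all distinct vertices $v,w$;*
2. *$g\cdot(q-p)=0$ and $c\cdot(q-p)>0$;*
3. *$G(R)$ has a directed path from $q$ to $p$ if and only if the instance is a yes-instance.*

### 4.1 From networks to products of simplices

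Let $i^*$ be an end of $e^*$. Join $i^*$ to two new nodes by links $y$ and $z$. The new nodes accept either bit. The new rows of $i^*$ are its old rows extended by any bits for $y$ and $z$, subject to the condition that $z=1$ requires $e^*=1$.

Extend $s^0$ by $y=z=0$, and let $s^1$ be obtained from $s^0$ by setting $y=1$. Call a flip *forbidden* if it changes $y$ from $1$ to $0$ while $z=0$.

**Observation 2.** The instance is a yes-instance if and only if $s^0$ can be reached from $s^1$ without a forbidden flip.

Indeed, on a yes-instance we reach $e^*=1$, raise $z$, lower $y$, lower $z$, and undo the other flips. Conversely, $y$ must be lowered at a time when $z=1$, and hence $e^*=1$. Deleting the flips of $y$ and $z$ gives a sequence of flips in the original network.

Number the links of the extended network $0,\dots,M-1$, and let $N$ be the total number of rows. Introduce a nonnegative coordinate for each row, and require the coordinates of each table to sum to $1$. This defines a product of simplices $\Delta\subset\mathbb R^N$. A vertex of $\Delta$ chooses one row at each node. An edge $[s,s+f]$ changes the choice at one node.

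For $\lambda\in\mathbb R^N$, let $\mathrm{bit}_{i,e}(\lambda)$ be the sum of the coordinates of the rows of $S_i$ that give link $e$ the bit $1$. Order the ends $i,j$ of each link $e$, and define linear functions
$$W_e=\mathrm{bit}_{i,e}-\mathrm{bit}_{j,e},\qquad a=\sum_e3^eW_e,\qquad \ell=\sum_e3^{Me}W_e .$$
We identify the solutions of the network with the vertices $s$ of $\Delta$ satisfying $W(s)=0$.

**Lemma 3.**

1. *A vertex of $\Delta$ has $a=0$ exactly when it is a solution. For an edge $[s,s+f]$, the number $a(f)$ is a nonzero integer with $|a(f)|<3^M$.*
2. *A point on an edge of $\Delta$ has $a=\ell=0$ exactly when it is a solution.*
3. *Two distinct solutions lie on a common face of dimension at most two exactly when they differ by a flip.*

**Proof.** A sum of distinct powers of $3$ with integer coefficients in $[-2,2]$ vanishes only if all coefficients vanish. The vectors $X=W(s)$ and $Y=W(f)$ have entries in $\{0,\pm1\}$, and $Y\ne0$ because the rows of a table are distinct. This gives 1.

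For 2, suppose that $a$ and $\ell$ vanish at $s+tf$, where $0\le t\le1$. Then
$$0=a(s)\ell(f)-a(f)\ell(s)=\sum_{e,e'}3^{e+Me'}(X_eY_{e'}-Y_eX_{e'}).$$
All the coefficients must vanish, so $X$ is a multiple of $Y$. Write $X+tY=t'Y$. Then $0=a(s+tf)=t'a(f)$, so $X+tY=0$. A coordinate with $Y_e=\pm1$ shows that $t$ is an integer. Thus the point is a vertex with $W=0$. The converse is immediate.

For 3, two vertices lie on such a face exactly when they differ at no more than two nodes. Two solutions differ at both ends of every link on which they disagree, and two distinct links have at least three ends in total. ∎

### 4.2 The polytope and its objectives

Let $\beta=\mathrm{bit}_{i^*,y}$. Let $\gamma$ be the sum of one function $\mathrm{bit}_{i,e}$ for each link $e\neq y$, plus twice the sum of the coordinates of the rows of $S_{i^*}$ with $y=z=1$. On $\Delta$ we have $0\le\beta\le1$ and $0\le\gamma\le M+1$. At a solution with bits $s_e$,
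$$\beta(s)=s_y,\qquad\gamma(s)=2s_ys_z+\sum_{e\ne y}s_e .$$

**Observation 3.** A forbidden flip decreases both $\beta+\gamma$ and $\beta-\gamma$ by $1$. Every other flip increases at least one of them by at least $1$.

To see this, note that a flip of $e\ne y$ changes $\gamma$ but not $\beta$. A flip of $y$ changes $(\beta,\gamma)$ by $\pm(1,0)$ if $z=0$, and by $\pm(1,2)$ if $z=1$.

Identifying linear functions with their coefficient vectors, put
$$c^0=(2M+7)3^M\ell+\beta,\qquad D=10(\|c^0\|_1+\|\gamma\|_1),\qquad \nu=\frac1{20D\,9^M},$$
and define
$$R=\{\lambda\in\Delta:|a(\lambda)|\le1/D\},\qquad c=c^0+(\nu,\nu^2,\dots,\nu^N),\qquad g=\gamma+Da .$$
To describe $R$ by inequalities alone, we eliminate one coordinate of each table. The constants that this introduces into $c$ and $g$ can be dropped, since Proposition 1 concerns only differences. For the rest of its proof we keep all $N$ coordinates.

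The function $a$ is integral at vertices of $\Delta$, so the hyperplanes $a=\pm1/D$ contain none of them. The vertices of $R$ are therefore the solutions, and the points where these hyperplanes cross the relative interiors of edges of $\Delta$. In particular, the system defining $R$ is simple.

We assign a *center* $\bar v$ to each vertex $v$ of $R$. A solution is its own center. Any other vertex lies inside an edge $[s,s+f]$ of $\Delta$, whose ends have integer values of $a$ on opposite sides of $a(v)=\pm1/D$. That edge contains exactly one point with $a=0$, and this point is $\bar v$. In both cases $\|v-\bar v\|_\infty\le1/D$.

Call $v$ *low*, *middle* or *high* according as $\ell(\bar v)$ is negative, zero or positive. By Lemma 3, the middle vertices are those whose centers are solutions. For any other vertex, $\ell(\bar v)$ is a nonzero integer multiple of $1/a(f)$, so $|\ell(\bar v)|\ge3^{-M}$.

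For $\sigma=\pm1$ define
$$\psi_\sigma(v)=(2M+7)3^M\ell(\bar v)+(\beta+\sigma\gamma)(\bar v)+\sigma Da(v).$$
The choices of $D$ and $\nu$ give $|(c+\sigma g)\cdot v-\psi_\sigma(v)|\le\frac1{10}+2\nu\le\frac15$. Consequently,
$$\psi_\sigma(w)\ge\psi_\sigma(v)+1\quad\Longrightarrow\quad(c+\sigma g)\cdot w>(c+\sigma g)\cdot v.\tag{1}$$

**Lemma 4.** *A directed walk in $G(R)$ between middle vertices visits only middle vertices. Each of its arcs either preserves the center, or preserves $a$ and changes the center by a flip that is not forbidden.*

**Proof.** The last two terms of $\psi_\sigma$ have a sum of absolute value at most $M+3$. So $|\psi_\sigma|\le M+3$ at middle vertices, $\psi_\sigma\ge M+4$ at high vertices, and $\psi_\sigma\le-M-4$ at low vertices. By (1), no arc descends in the order low, middle, high. This proves the first statement.

An edge of $R$ either lies in an edge of $\Delta$, or is the intersection of a two-dimensional face of $\Delta$ with one of the hyperplanes $a=\pm1/D$. In the first case its ends have the same center. In the second case $a$ is constant, and both centers lie on that face. If the centers differ, Lemma 3 shows that they differ by a flip. A forbidden flip would decrease both $\psi_{+1}$ and $\psi_{-1}$ by $1$, so by (1) it cannot occur along an arc. ∎

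**Lemma 5.** *For every flip from $s$ to $s'$ that is not forbidden, $G(R)$ has a path $s\to v\to w\to s'$, where $\bar v=s$, $\bar w=s'$, and $w-v$ is a positive multiple of $s'-s$.*

**Proof.** The flip changes the rows at two nodes, so $s'=s+f+f'$, where $f,f'$ span a square face of $\Delta$. Since $a(s)=a(s')=0$, we may name them so that $a(f)=-a(f')>0$. Put
$$t=\frac1{Da(f)},\qquad v=s+tf,\qquad w=s'-tf'.$$
The segments $sv$ and $ws'$ are intersections of edges of $\Delta$ with $R$. The segment $vw$ is the intersection of the square with $a=1/D$. So all three are edges of $R$, and $w-v=(1-t)(s'-s)$.

Along the path, $Da$ takes the values $0,1,1,0$. The first step increases $\psi_{+1}$ by $1$, and the last increases $\psi_{-1}$ by $1$. The second increases one of them by at least $1$, by Observation 3. Now apply (1). ∎

### 4.3 The PSPACE reduction

**Proof of Proposition 1.** Let $v\ne w$ be vertices of $R$. The coordinates of $v-w$ lie in $[-1,1]$ and have a common denominator at most $D9^M=1/(20\nu)$. The vectors $c^0\pm g$ are integral. So if $(c^0\pm g)\cdot(v-w)$ is nonzero, it has absolute value at least $20\nu$, and replacing $c^0$ by $c$ changes it by at most $2\nu$. If it is zero, let $j$ be the first coordinate in which $v$ and $w$ differ. Then $|(c\pm g)\cdot(v-w)|\ge\nu^j(20\nu-2\nu)$. Thus part 1 holds with $\omega=\nu^{N+1}$.

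Apply Lemma 5 to the flip from $s^0$ to $s^1$, and call the resulting path $s^0\to p\to q\to s^1$. Both $\gamma$ and $a$ agree at $s^0$ and $s^1$, so $g\cdot(q-p)=0$. Since $p\to q$ is an arc, $c\cdot(q-p)>0$. This is part 2.

On a yes-instance, Observation 2 and Lemma 5 give a directed path from $s^1$ to $s^0$, and hence one from $q$ to $p$. Conversely, by Lemma 4, the centers along a directed path from $q$ to $p$ lead from $s^1$ to $s^0$ without a forbidden flip. This proves part 3. All the numbers above can be computed in polynomial time. ∎

We will use the next fact several times. It holds because any two consecutive phases include both signs.

**Observation 4.** Suppose that the allowed moves of a module $R$ depend only on the sign of its input, and that this input has at least $2k$ phases. Then we can insert moves that follow any prescribed directed walk of length at most $k$ in $G(R)$.

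**Proof of Theorem 2.** Regard $R$ as a module with $r=0$ and $\theta=0$. If it has $n$ inequalities, it has at most $2^n$ vertices. Form the chain of $n+1$ doublers followed by $R$. Every input is $\pm1$, so the chain is nondegenerate by Lemma 1 and Proposition 1.

By Lemma 2, the doublers have a monotone path on which their final output has $2^{n+1}$ phases. It starts at $(-1,1,\dots,1)$ and ends at $(1,1,\dots,1)$. We ask for a monotone path from $(-1,1,\dots,1;q)$ to $(1,1,\dots,1;p)$.

On a yes-instance, Observation 4 supplies one. Conversely, the moves of $R$ on any such path form a directed walk from $q$ to $p$ in $G(R)$. ∎

## 5 From Reachability to Height

**Theorem 3.** *Fix $\varepsilon\in(0,1)$. Given a nondegenerate linear program with $d$ variables and at most $(2+\varepsilon)d$ inequalities, it is PSPACE-hard to distinguish height at most $2^{d^\varepsilon}$ from height at least $2^{(1-\varepsilon)d}$. In particular,* HEIGHT *is PSPACE-complete.*

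By Proposition 1, the arc $p\to q$ can be used repeatedly only on a yes-instance. We turn $R$ into a module whose output reports each use of this arc.

### 5.1 The filter

We now use the coordinates in which $R$ is full-dimensional, say of dimension $d_0$. Put
$$\Gamma=1+\|c\|_1+2\|g\|_1,\qquad\zeta=\frac\omega{2\Gamma},\qquad\kappa=\frac4{c\cdot(q-p)},\qquad\rho=\frac\zeta{\kappa\Gamma}.$$
Then $\zeta\le\frac12$ and $\rho\le\frac18$. Call a number *clean* if it is within $\zeta$ of $+1$ or $-1$. For clean $\sigma$ and distinct vertices $v,w$ of $R$, the number $(c+\sigma g)\cdot(v-w)$ has absolute value at most $\Gamma$. By Proposition 1 it is nonzero, and its sign depends on $\sigma$ only through $\operatorname{sgn}\sigma$.

Let $w_1=p,w_2,\dots,w_{d_0}$ be the neighbors of $q$. Define affine functions $\mu_i$ by
$$x=q+\sum_i\mu_i(x)(w_i-q).$$
They are nonnegative on $R$. The *filter* $F$ is the module with vectors $c,g$, with $\theta=-1$, and with the inequalities of $R$ together with
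$$2\mu_1(x)+\rho^{-1}\sum_{i\ge2}\mu_i(x)\ \ge\ 1-\kappa\tau.\tag{2}$$
Only (2) depends on $\tau$.

The left side of (2) has its unique minimum over $R$ at $q$, and exceeds $1$ at every neighbor of $q$. Every other vertex has a decreasing edge path to $q$, so the left side exceeds $1$ there too. Thus at $\tau=0$ the inequality cuts off $q$ alone, and the system remains simple. The new vertices are
$$q_1=\tfrac12(p+q),\qquad q_i=q+\rho(w_i-q)\quad(i\ge2).$$
They are pairwise adjacent, and the remaining neighbor of $q_i$ is $w_i$.

**Lemma 6.** *The filter has the following properties.*

1. *On a clean input $\sigma$, the function $c+\sigma g$ is constant on no edge, and the allowed moves depend only on $\operatorname{sgn}\sigma$.*
2. *On a clean input the output is clean, and it is positive exactly at $q_1$.*
3. *The vertex $q_1$ lies on a directed cycle of $G(F)$ if and only if the instance is a yes-instance.*

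**Proof.** Every edge other than the edges $q_1q_i$ is parallel to a difference of two vertices of $R$, so 1 holds for it. For $i\ge2$ and clean $\sigma$,
$$(c+\sigma g)\cdot(q_i-q_1)=\frac2\kappa+\rho\,(c+\sigma g)\cdot(w_i-q)\ge\frac{2-\zeta}\kappa>0 .$$
This completes the proof of 1. It also shows that the only arc of $G(F)$ entering $q_1$ is $p\to q_1$.

The velocities are $\dot q_1=\kappa(q-p)/2$ and $\dot q_i=\kappa\rho(q-w_i)$ for $i\ge2$. All other velocities are zero. So the output is $1$ at $q_1$, is within $\kappa\rho\Gamma=\zeta$ of $-1$ at the other $q_i$, and is $-1$ elsewhere. This proves 2.

Given a directed cycle through $q_1$, contract all the $q_i$ to $q$. The result is a closed directed walk in $G(R)$ that uses $p\to q$, so $p$ is reachable from $q$. Conversely, take a directed path from $q$ to $p$ in $G(R)$ without repeated vertices. Its first arc is $q\to w_j$ with $j\ge2$, since $q\to p$ is not an arc. Then
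$$q_1\to q_j\to w_j\to\dots\to p\to q_1$$
is a directed cycle of $G(F)$. Part 3 follows from Proposition 1. ∎

### 5.2 Amplification

Let $n$ be the number of inequalities of $F$. Then $d_0<n$, and $F$ has at most $2^n$ vertices. A *block* consists of $K$ doublers followed by a filter. Consider the chain of $T$ blocks.

The first input is $1$, and doublers preserve absolute values. By Lemma 6, every signal at every vertex is therefore clean, and the chain is nondegenerate.

**Lemma 7.** *On a no-instance, the height of the chain is at most $3T\,2^{K+n}$.*

**Proof.** Take any monotone path, starting anywhere. The moves of each filter form a directed walk in $G(F)$. Once this walk leaves $q_1$, it cannot return. So the output of each filter has at most three phases, and the same holds for the input of each block.

By Lemma 2, the doublers of a block make fewer than $3\cdot2^K$ moves in total, and the input of its filter has at most $3\cdot2^K$ phases. Within one phase all moves of the filter increase the same function $c\pm g$, so there are at most $2^n-1$ of them. The block therefore makes at most $3\cdot2^{K+n}$ moves. ∎

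**Lemma 8.** *On a yes-instance, the height of the chain is at least $2^{(K-n-1)T}-1$.*

**Proof.** We build a path one block at a time, using Observation 1. Suppose that the input of the next block has $\phi$ phases. By Lemma 2 we can give its filter an input with $2^K\phi$ phases.

Start the filter at $q_1$, and fix a directed cycle through $q_1$ of length at most $2^n$. Put $x=2^{K-n-1}\phi$. By Observation 4 the filter can traverse this cycle $\lfloor x\rfloor$ times. Its output then has $2\lfloor x\rfloor+1\ge x$ phases.

The first block has $\phi=1$, so the output of the last block has at least $2^{(K-n-1)T}$ phases. ∎

**Proof of Theorem 3.** Put $C=\lceil4/\varepsilon\rceil$, $K=Cn$ and $T=K^C$. The chain can be computed in polynomial time. Its dimension satisfies $TK\le d\le T(K+n)$, so $nT\le d/C$. It has $T(2K+n)\le(2+\varepsilon)d$ inequalities.

Let $h$ be its height. On a no-instance, Lemma 7 gives
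$$\log_2h\le2+C\log_2K+K+n\le K^4\le T^\varepsilon\le d^\varepsilon .$$
On a yes-instance, Lemma 8 gives
$$\log_2h\ge(K-n-1)T-1\ge d-4nT\ge(1-\varepsilon)d .$$
Membership in PSPACE was noted in Section 2.1. ∎

Applying the theorem with $\varepsilon/3$ in place of $\varepsilon$ gives the following.

**Corollary 1.** *For every fixed $\varepsilon\in(0,1)$, it is PSPACE-hard to approximate the height of a nondegenerate linear program within a factor of $2^{(1-\varepsilon)d}$, or its logarithm within a factor of $d^{1-\varepsilon}$.*

The starting vertex in Lemma 8 can be computed without knowing the answer to the instance. So these results also hold for the longest monotone path from a given vertex.

## 6 Linear versus Exponential Height

The smaller threshold in Theorem 3 cannot be made polynomial unless NP = PSPACE, since a path exceeding it would be a short certificate. In that range we obtain NP-hardness.

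**Theorem 4.** *Fix $\varepsilon\in(0,1)$. Given a nondegenerate linear program with $d$ variables and $2d+2$ inequalities, it is NP-hard to distinguish height at most $d+d^\varepsilon$ from height at least $2^{d-d^\varepsilon}$.*

We reduce from SUBSET SUM [12]. Given $k$ positive integers and a positive target $b$ no larger than their sum, append $k$ zeros. Sort the resulting $n=2k$ numbers as $b_1\ge\dots\ge b_n$. The instance is a yes-instance exactly when some $k$ of these numbers sum to $b$. Put
$$A=10n\Big(1+\sum_ib_i\Big),\qquad a_i=A+b_i,\qquad t=kA+b,$$
$$Q=\{\lambda\in[0,1]^n:|a\cdot\lambda-t|\le\tfrac12\}.$$
Every $\lambda\in Q$ satisfies
$$\Big|\sum_i\lambda_i-k\Big|\le\frac1{10n}.\tag{3}$$

The hyperplanes $a\cdot\lambda=t\pm\frac12$ contain no vertex of the cube, so the system is simple. By (3), $Q$ has an integral vertex exactly on a yes-instance. Every other vertex lies on one of the two hyperplanes and has exactly one fractional coordinate.

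We use the objective $c=Ca+w$, where $w=(1,2,\dots,n)$ and $C>0$ is chosen below. The edges of $Q$ have directions $\mathbf e_i$ or $\mathbf e_i/a_i-\mathbf e_j/a_j$. The objective is constant on none of them, since $c_i>0$ and $i/a_i$ is strictly increasing in $i$.

**Lemma 9.** *On a no-instance, every monotone path of $Q$ has at most $2n^3$ vertices.*

**Proof.** Each edge of direction $\mathbf e_i$ leads from the lower hyperplane to the upper one, so a monotone path uses at most one such edge. Within either hyperplane, the objective is $w\cdot\lambda$ plus a constant.

By (3), rounding a vertex to the nearest integer point gives a $k$-element set, whose $w$-weight is within $\frac1{10}$ of $w\cdot\lambda$. Adjacent vertices on the hyperplane differ in two coordinates. Their sets are therefore equal or differ by one exchange. An exchange changes the weight by a nonzero integer, which must be positive along a monotone path.

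So the path meets at most $n^2$ sets on each hyperplane. Each set comes from at most $n$ vertices of that hyperplane, one for each choice of the fractional coordinate. ∎

**Proof of Theorem 4.** Make $Q$ a module with $g=0$ and $\theta=0$, replacing each inequality $\lambda_i\le1$ by $\lambda_i\le1+\tau$. At an integral vertex $\dot v=v$, so the output is at least $C$. At any other vertex $a\cdot\dot v=0$, and all but one coordinate of $\dot v$ lie in $\{0,1\}$. The output there has absolute value at most $B=n^2\|a\|_1$, which does not depend on $C$.

Follow $Q$ by $K=n^{\lceil4/\varepsilon\rceil}$ copies of the module
$$-1-\tau/3\le x\le1+\tau/3,\qquad c=2B,\quad g=1,\quad\theta=0 .$$
Its output at $v=\pm1$ is $(2B+\sigma)v/3$. There are two relevant ranges of inputs.

- If $|\sigma|\le B$, its only allowed move is to $+1$, and its output has absolute value at most $B$.
- If $|\sigma|\ge4B$, its allowed move and the sign of its output are those of a doubler, and its output has absolute value at least $|\sigma|/6$.

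Take $C=4B\cdot6^K$. At a fractional vertex of $Q$ all $K$ inputs are in the first range, and at an integral vertex all are in the second. So the chain is nondegenerate. It has $d=K+n$ variables and $2d+2$ inequalities.

On a no-instance each of the $K$ copies moves at most once, and the height is at most $K+2n^3\le d+d^\varepsilon$. On a yes-instance, hold $Q$ at an integral vertex. The argument of Lemma 2 gives a path of length at least $2^K-1\ge2^{d-d^\varepsilon}$. ∎

## 7 Discussion and Open Problems

Our theorems concern a given objective. One can also maximize the height over all objectives, obtaining an invariant of the polytope alone [4, 13]. The reduction does not settle the complexity of that invariant, since another objective may let the filters transmit signals on a no-instance.

Does hardness persist for restricted linear programs? Combinatorial cubes, network flows and Markov decision processes are natural cases. For the last of these, the height is the worst-case number of steps of single-switch policy iteration. Our filter relies on a thin slab with exponentially large coefficients, and a different construction seems to be needed.

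## Appendix: exponentially long shortest paths

A filter of constant size can be made to consume more sign changes than it produces. Chaining such filters gives an unconditional lower bound.

**Theorem 5.** *For infinitely many $d$ there is a nondegenerate linear program with $d$ variables and $O(d)$ inequalities, and two vertices joined by a monotone path, such that every monotone path between them has length $2^{\Omega(d)}$.*

**Proof.** Take a node with three links $e_1,e_2,e_3=e^*$, leading to three leaves that accept either bit. Give the node the table $\{010,110,100,101\}$, and let $s^0=010$. Flips connect these four solutions in a path, in the order listed, so this is a yes-instance. Let $F$ be its filter, with $n$ inequalities.

Consider any sequence of allowed moves of $F$ from $q_1$ to $p$, on clean inputs. Contract the $q_i$ to $q$. By Lemma 4, the centers must lower $y$ without a forbidden flip, so they travel from $010$ to $101$ and back. They therefore perform, in order, the flips
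$$e_1\text{ up},\quad e_2\text{ down},\quad e_3\text{ up},\quad e_3\text{ down},\quad e_2\text{ up},\quad e_1\text{ down}.$$
Each corresponding move preserves $a$, and changes $\psi_\sigma$ by $\sigma$ if the bit goes up and by $-\sigma$ if it goes down. By (1), these moves need inputs of signs $+,-,+,-,+,-$. So the input changes sign at least five times between leaving $q_1$ and reaching $p$.

If the output of $F$ has $\phi_{\rm out}$ phases, the filter leaves $q_1$ and returns to it at least $(\phi_{\rm out}-3)/2$ times. Each return passes through $p$. The number $\phi_{\rm in}$ of input phases thus satisfies $\phi_{\rm in}-1\ge\frac52(\phi_{\rm out}-3)$, and hence
$$\phi_{\rm in}-5\ge\tfrac52(\phi_{\rm out}-5).\tag{4}$$

Form the chain of $(n+1)T$ doublers followed by $T$ copies of $F$. It is nondegenerate, with $d=\Theta(T)$ variables and $O(d)$ inequalities. The doublers can produce $2^{(n+1)T}$ phases. As in Lemma 8, each filter can pass on at least a fraction $2^{-n-1}$ of its input phases. So there is a monotone path on which the last filter receives at least $2^{n+1}$ phases and travels from $q_1$ to $p$. Take the two ends of this path.

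On any monotone path between these vertices, the input of the last filter has at least six phases. By (4), the input of the first filter has more than $(5/2)^{T-1}$ phases. The path therefore has length $2^{\Omega(d)}$. ∎
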